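\documentclass{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Deformation of strong F-regularity without covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Singh proved that strong F--regularity deforms when the symbolic powers of an
anti--canonical ideal satisfy $S_3$ and their direct sum is a Noetherian ring.
We give a short proof in which a splitting is lifted from $R/xR$ to $R$ by
means of the depth lemma. The Noetherian hypothesis turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

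All rings below are commutative and Noetherian, of prime characteristic $p$.
Hochster and Huneke introduced {\it strongly F--regular}\/ rings in
\cite{HHstrong}. This property is said to {\it deform}\/ if it passes from
$R/xR$ to $R$, where $(R,m,K)$ is local and $x\in m$ is a nonzerodivisor. It
deforms when $R$ is Gorenstein, \cite[Theorem 4.2]{HHbasec}, or
$\mathbb Q$--Gorenstein, \cite{AKM}, but not in general, \cite{Sinot}. A recent
account of the subject is \cite[Section 5.2]{MP}.

\medskip

Suppose that $R$ is normal, and that the ideal $I$ of pure height one is inverse
to the canonical module in $\Cl(R)$. The main theorem of \cite{Si}, Theorem 5.1
there, says that strong F--regularity deforms if every symbolic power $I^{(i)}$
satisfies $S_3$ and the anti--canonical cover $S=\oplus_{i\ge0}I^{(i)}t^i$ is
Noetherian. Singh identifies $S/xS$ with the corresponding cover of $R/xR$, and
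applies Watanabe's theorem \cite{Wa} that such covers inherit strong
F--regularity. He then uses the Gorenstein property of $S$, the deformation of
F--rationality, and the strong F--regularity of Gorenstein F--rational rings.

\medskip

Our proof uses none of these results. By duality, $\Hom_R(R^{1/q},R)$ is
$I^{(q-1)}$ viewed through the Frobenius map. If this module satisfies $S_3$,
the depth lemma shows that every linear map $R^{1/q}\to R/xR$ lifts to $R$. A
lifted splitting, divided by $x$ after a suitable twist, is then the map
required by the definition of strong F--regularity. The resulting Theorem
\ref{main} asks for $S_3$ only for infinitely many of the ideals $I^{(q-1)}$,
and asks nothing of $S$. Since anti--canonical covers of strongly F--regular
rings have been conjectured to be Noetherian, see \cite{AHP}, we regard this
last point as a simplification, and do not claim that it yields new examples.

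\medskip

The idea of lifting splittings is not new. The closest earlier arguments we know
are those of Schwede, \cite[Proposition 7.2]{Sc}, and Polstra and Simpson,
\cite[Proposition 3.1]{PS}, where the relevant canonical class has finite order
prime to $p$. Dual arguments with local cohomology appear in
\cite[Theorem 4.9]{HW} and \cite[Section 2]{PST}, where the depth of divisorial
ideals plays the same role as it does here. The twist by a power of $x$ goes back
to Fedder, \cite{Fe}. Proposition \ref{dual} is standard, and Proposition
\ref{lift} is a form of a familiar criterion for the vanishing of $\Ext^1$ in
terms of the depth of $\Hom$, see \cite[Section 2]{Dao}. What we add is an
arrangement of these ideas that proves Singh's theorem with very little
machinery. Because we lift maps with source $R^{1/q}$, rather than comparing the
modules of $p^{-e}$--linear maps of the two rings, we never restrict a divisor to
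$R/xR$ or consider its canonical module. Nor do we need a preliminary Gorenstein
case or the theory of test elements.

\medskip

As in \cite{Si}, our local rings are homomorphic images of Gorenstein rings, and
strong F--regularity is a property of F--finite rings. We therefore take $R$ to
be F--finite. Remark \ref{nonfinite} explains what happens if this is assumed
only of $R/xR$.

\section{Splittings and strong F--regularity}

We write $q=p^e$ with $e\ge1$. If $A$ is reduced, $A^{1/q}$ is the ring of
$q\,$th roots of its elements, and $A$ is {\it F--finite}\/ when $A^{1/p}$ is a
finitely generated $A$--module. A finitely generated $A$--module $M$ satisfies
$S_3$ if $\depth M_P\ge\min\{3,\dim A_P\}$ for every prime $P$.

\begin{defn}
A reduced F--finite ring $A$ is {\it strongly F--regular}\/ if for each
nonzerodivisor $c\in A$ there are $q$ and an $A$--linear map
$\psi\colon A^{1/q}\to A$ with $\psi(c^{1/q})=1$. It is {\it F--pure}\/ if such a
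map exists for $c=1$.
\end{defn}

The following three facts, from \cite{Ku} and \cite{HHstrong}, are all that we
need about these notions.

\begin{prop}\label{basic}
Let $A$ be a reduced F--finite local ring.
\begin{enumerate}
\item If $A$ is regular, then $A^{1/q}$ is a free $A$--module.
\item If $A$ is strongly F--regular, then it is a normal domain.
\item If a map $\psi$ as in the definition exists for $c$ and $q$, then one
exists for $c$ and every larger power of $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is Kunz's theorem that the Frobenius map of a regular ring is flat,
\cite{Ku}.

For (2), let $u$ be an element of the total quotient ring that is integral over
$A$. Choose a nonzerodivisor $c$ with $cA[u]\subseteq A$, and then $\psi$ with
$\psi(c^{1/q})=1$. Since $c^{1/q}u\in A^{1/q}$, we have
$u=\psi(c^{1/q}u)\in A$. Thus $A$ is integrally closed in a finite product of
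fields and, being local, is a normal domain.

For (3), define $\pi\colon A^{1/p}\to A$ by $\pi(a)=\psi(c^{1/q}a)$. Then
$\pi(1)=1$, so $\pi\circ\psi^{1/p}\colon A^{1/pq}\to A$ sends $c^{1/pq}$ to $1$.
Now iterate.
\end{proof}

\section{Anti--canonical ideals and lifting of maps}

In this section $(R,m,K)$ is an F--finite normal local domain with fraction field
$L$. We regard its canonical module $\omega$ as a divisorial fractional ideal,
and let $I$ be an ideal of pure height one with $[I]=-[\omega]$ in $\Cl(R)$.

We recall that if $R\subseteq T$ is a module--finite extension of local domains,
then $\Hom_R(T,\omega)$ is a canonical module for $T$,
\cite[Satz 5.12]{HK}. The canonical module of a local ring is unique up to
isomorphism, so taking $T=R^{1/q}$ gives
$\Hom_R(R^{1/q},\omega)\cong\omega^{1/q}$. The next formula is a well known
consequence, compare the proof of \cite[Theorem 3.3]{HW}.

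\begin{prop}\label{dual}
We have $\Hom_R(R^{1/q},R)\cong (I^{(q-1)})^{1/q}$. In particular, this
$R$--module satisfies $S_3$ if and only if $I^{(q-1)}$ does.
\end{prop}

\begin{proof}
As $R$ is normal, $R=\Hom_R(\omega,\omega)$, and hence
$$
\Hom_R(R^{1/q},R)\cong\Hom_R\bigl(\omega,\Hom_R(R^{1/q},\omega)\bigr)
\cong\Hom_R(\omega,\omega^{1/q}).
$$
A linear map $\omega\to\omega^{1/q}$ is multiplication by some
$u^{1/q}\in L^{1/q}$ such that $uw^q\in\omega$ for all $w\in\omega$. The last
module is therefore $(\omega:_L\omega^{[q]})^{1/q}$, where $\omega^{[q]}$ is the
fractional ideal generated by the elements $w^q$. Now $\omega:_L\omega^{[q]}$ is
divisorial because $\omega$ is, and localizing at primes of height one shows that
its class is $(1-q)[\omega]$. It is thus isomorphic to $I^{(q-1)}$.

Finally, a fractional ideal $N$ and the module $N^{1/q}$ have the same depth at
every prime, since a sequence is regular on $N^{1/q}$ exactly when the sequence
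of its $q\,$th powers is regular on $N$.
\end{proof}

\begin{prop}\label{lift}
Let $x\in m$ be a nonzero element such that $A=R/xR$ is normal. If $I^{(q-1)}$
satisfies $S_3$, then every $R$--linear map $R^{1/q}\to A$ lifts to an
$R$--linear map $R^{1/q}\to R$.
\end{prop}

\begin{proof}
Set $H=\Hom_R(R^{1/q},R)$. Applying $\Hom_R(R^{1/q},-)$ to
$0\to R\xrightarrow{x}R\to A\to0$ gives an exact sequence of finitely generated
$A$--modules
$$
0\longrightarrow H/xH\longrightarrow\Hom_R(R^{1/q},A)\longrightarrow C
\longrightarrow0,
$$
and we must show that $C=0$. If not, let $P\subset R$ be an associated prime of
$C$. Then $x\in P$ and $\depth C_P=0$.

If $\dim R_P\le2$, then $A_P$ is normal of dimension at most one, and so is
regular. Hence $R_P$ is regular and $(R^{1/q})_P$ is free. All maps from a free
module lift, so $C_P=0$, a contradiction.

If $\dim R_P\ge3$, then $\depth\,(H/xH)_P\ge2$ by Proposition \ref{dual}. The
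middle term of the sequence is torsion--free over the domain $A$, so it has
positive depth at $P$. The depth lemma, \cite[Proposition 1.2.9]{BH}, gives
$$
\depth C_P\ge\min\bigl\{\depth\,(H/xH)_P-1,\ \depth\Hom_R(R^{1/q},A)_P\bigr\}\ge1,
$$
again a contradiction.
\end{proof}

\begin{rem}\label{sharp}
The proof uses the condition $S_3$ only at primes containing $x$, and at those
primes it is necessary as well. Indeed, if $C=0$ then $H/xH$ is the dual of the
$A$--module $R^{1/q}/xR^{1/q}$, and so satisfies $S_2$ over the normal domain $A$.
Thus $\depth H_P\ge\min\{3,\dim R_P\}$ whenever $x\in P$.
\end{rem}

\section{Deformation}

We can now prove Singh's theorem, in a slightly stronger form.

\begin{thm}\label{main}
Let $(R,m,K)$ be an F--finite normal local ring, and let $I$ be an ideal of pure
height one with $[I]=-[\omega]$ in $\Cl(R)$. Assume that $I^{(q-1)}$ satisfies
$S_3$ for infinitely many $q=p^e$. If $x\in m$ is a nonzerodivisor and $R/xR$ is
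strongly F--regular, then so is $R$.
\end{thm}

\begin{proof}
The ring $A=R/xR$ is a normal domain by Proposition \ref{basic}\,(2). Let
$c\in R$ be nonzero. By Krull's intersection theorem we may write $c=x^nd$, where
$n\ge0$ and the image $\bar d$ of $d$ in $A$ is nonzero. By Proposition
\ref{basic}\,(3), we may choose $q>n$ such that $I^{(q-1)}$ satisfies $S_3$ and
there is an $A$--linear map $\psi\colon A^{1/q}\to A$ with
$\psi(\bar d^{\,1/q})=1$.

Proposition \ref{lift} lifts the composition
$$
R^{1/q}\longrightarrow R^{1/q}/x^{1/q}R^{1/q}=A^{1/q}\xrightarrow{\ \psi\ }A
$$
to an $R$--linear map $\phi\colon R^{1/q}\to R$. By construction,
$$
\phi(d^{1/q})\in1+xR\qquad\text{and}\qquad\phi(x^{1/q}R^{1/q})\subseteq xR.
$$
Since $q-n\ge1$, the second of these shows that
$$
\theta(r)=\frac1x\,\phi\bigl(x^{(q-n)/q}\,r\bigr)
$$
defines an $R$--linear map $\theta\colon R^{1/q}\to R$. The first shows that
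$$
\theta(c^{1/q})=\frac1x\,\phi(x\,d^{1/q})=\phi(d^{1/q})
$$
is a unit. Dividing $\theta$ by this unit gives a map that sends $c^{1/q}$ to $1$.
\end{proof}

For F--purity, a single value of $q$ is enough.

\begin{thm}\label{pure}
Let $(R,m,K)$ be an F--finite normal local ring and $I$ an ideal as above, with
$I^{(q-1)}$ satisfying $S_3$ for some $q=p^e$, $e\ge1$. If $x\in m$ is a
nonzerodivisor and $R/xR$ is normal and F--pure, then $R$ is F--pure.
\end{thm}

\begin{proof}
Put $A=R/xR$. A splitting of $A\subseteq A^{1/q'}$ for one $q'$ gives one for
every power of $p$, by Proposition \ref{basic}\,(3) and restriction. Compose a
splitting $A^{1/q}\to A$ with $R^{1/q}\to A^{1/q}$, and lift the result to
$\phi\colon R^{1/q}\to R$ by Proposition \ref{lift}. Then $\phi(1)$ is a unit.
\end{proof}

\begin{exmp}
Suppose that $\omega$ has finite order prime to $p$ in $\Cl(R)$. Then
$I^{(q-1)}\cong R$ for infinitely many $q$. If $R/xR$ is normal, it satisfies
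$S_2$, and so $R$ satisfies $S_3$ at the primes containing $x$. By Remark
\ref{sharp}, the proofs of both theorems apply with no further hypothesis on
depth. This recovers the cases of index prime to $p$ in the results of
\cite{AKM} and \cite{PS}, for normal $R$ and $R/xR$.
\end{exmp}

\begin{rem}\label{nonfinite}
The F--finiteness of $R$ is implicit in \cite[Theorem 5.1]{Si}. It is part of the
conclusion there, and it does not follow from the F--finiteness of $R/xR$, as a
non--excellent discrete valuation ring with finite residue field shows. If one
drops it, the other hypotheses of Theorem \ref{main} still imply the usual
substitute for strong F--regularity: for each $c\ne0$, the map $R\to R^{1/q}$
with $1\mapsto c^{1/q}$ is pure for some $q$.

To see this, note that $K$ is F--finite, and hence so is $\widehat R$. The
completion $\widehat R/x\widehat R$ of the F--finite ring $R/xR$ is strongly
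F--regular, \cite[Chapter 3]{MP}, so $\widehat R$ is normal by
\cite[5.12.7]{EGA}. The module
$I^{(q-1)}\cong\Hom_R(\omega^{\otimes(q-1)},R)$ completes to the corresponding
module for $\widehat R$, and $S_3$ is preserved because the formal fibers of $R$
are Gorenstein. Theorem \ref{main} therefore applies to $\widehat R$. For
suitable $q$, the map $R\to\widehat R\to\widehat R^{1/q}$ with
$1\mapsto c^{1/q}$ is then pure. It factors through $R\to R^{1/q}$, which is
consequently pure as well.
\end{rem}

\begin{thebibliography}{AKM}

\bibitem[AHP]{AHP} I.~Aberbach, C.~Huneke and T.~Polstra, {\it On the equality of
test ideals}, arXiv:2301.02202.

\bibitem[AKM]{AKM} I.~Aberbach, M.~Katzman and B.~MacCrimmon, {\it Weak
F--regularity deforms in $\mathbb Q$--Gorenstein rings}, J. Algebra {\bf 204}
(1998), 281--285.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, {\it Cohen--Macaulay rings}, Cambridge
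Stud. Adv. Math. {\bf 39}, Cambridge University Press, 1993.

\bibitem[Da]{Dao} H.~Dao, {\it Picard groups of punctured spectra of dimension
three local hypersurfaces are torsion--free}, Compos. Math. {\bf 148} (2012),
145--152.

\bibitem[Fe]{Fe} R.~Fedder, {\it F--purity and rational singularity}, Trans.
Amer. Math. Soc. {\bf 278} (1983), 461--480.

\bibitem[Gr]{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES {\bf 24} (1965).

\bibitem[HW]{HW} N.~Hara and K.-i.~Watanabe, {\it F--regular and F--pure rings
vs. log terminal and log canonical singularities}, J. Algebraic Geom. {\bf 11}
(2002), 363--392.

\bibitem[HK]{HK} J.~Herzog and E.~Kunz (eds.), {\it Der kanonische Modul eines
Cohen--Macaulay--Rings}, Lecture Notes in Math. {\bf 238}, Springer, 1971.

\bibitem[HH1]{HHstrong} M.~Hochster and C.~Huneke, {\it Tight closure and strong
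F--regularity}, M\'em. Soc. Math. France {\bf 38} (1989), 119--133.

\bibitem[HH2]{HHbasec} M.~Hochster and C.~Huneke, {\it F--regularity, test
elements, and smooth base change}, Trans. Amer. Math. Soc. {\bf 346} (1994),
1--62.

\bibitem[Ku]{Ku} E.~Kunz, {\it Characterizations of regular local rings of
characteristic $p$}, Amer. J. Math. {\bf 91} (1969), 772--784.

\bibitem[MP]{MP} L.~Ma and T.~Polstra, {\it F--singularities: a commutative
algebra approach}, book manuscript.

\bibitem[PS]{PS} T.~Polstra and A.~Simpson, {\it F--purity deforms in
$\mathbb Q$--Gorenstein rings}, Int. Math. Res. Not. (2023), arXiv:2009.13444.

\bibitem[PST]{PST} T.~Polstra, A.~Simpson and K.~Tucker, {\it On F--pure
inversion of adjunction}, arXiv:2305.17591.

\bibitem[Sc]{Sc} K.~Schwede, {\it F--adjunction}, Algebra Number Theory {\bf 3}
(2009), 907--950.

\bibitem[Si1]{Si} A.~K.~Singh, {\it Deformation of F--purity and F--regularity},
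J. Pure Appl. Algebra {\bf 140} (1999), 137--148, arXiv:math/0209241.

\bibitem[Si2]{Sinot} A.~K.~Singh, {\it F--regularity does not deform}, Amer. J.
Math. {\bf 121} (1999), 919--929.

\bibitem[Wa]{Wa} K.-i.~Watanabe, {\it Infinite cyclic covers of strongly
F--regular rings}, Contemp. Math. {\bf 159} (1994), 423--432.

\end{thebibliography}

\end{document}
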